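\documentclass[12pt]{article}

\usepackage{microtype}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newenvironment{proof}[2]{\noindent {\bf #1 #2.}\par}{\hfill\ensuremath{\square}\par\medskip}

\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{One Quadratic Equation for the Cubic Contest}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Sorokin and Matros's characterization of equilibrium in the two-player cubic contest. If equilibrium effort has mean $m$ and standard deviation $s$, then the complex number $m+is$ solves a quadratic equation. The pure equilibrium, the mixed equilibria, and the affine Bayesian equilibrium all come from the same root, so one argument covers the three regimes. It also shows that the Bayesian equilibrium is unique among all profiles, symmetric or not. The effects of uncertainty and disclosure can be read from the root. Single-peakedness of effort in the feedback parameter, previously proved by inverting a nested radical along two branches, reduces to the fact that $t^{-3}+4t^{-1}-t$ is decreasing. All seven theorems of the original paper are recovered in full.

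\smallskip
\noindent \textbf{Keywords:} Cubic contest, mixed equilibrium, private information, uniqueness, suppression, empowerment
\end{abstract}

\newpage
\section{Introduction}

Closed forms are scarce in contest theory. The lottery model of Tullock \cite{Tullock1980} is easy to solve when costs are known and play is deterministic, but it becomes difficult once players randomize or hold private information. Sorokin and Matros \cite{SM} recently found a model that stays solvable in both cases. Their winning probability is a cubic polynomial with a feedback parameter $a$. When $a>0$, extra effort by the leader makes the trailing player's effort less productive (\emph{suppression}). When $a<0$, it makes it more productive (\emph{empowerment}).

Their main result is a characterization of equilibrium, stated in two parts \cite[Theorems~1 and~3]{SM}. Under complete information there is either a unique equilibrium, which is pure, or a family of mixed equilibria with a common mean and variance. Under private information there is a unique symmetric equilibrium, which is affine in cost. Their proof takes the possibilities in turn: symmetric pure profiles, asymmetric pure profiles, mixing by one player, mixing by both, and finally the Bayesian game, which leads to a quartic.

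This paper replaces those arguments with one. Because winning probabilities sum to one, it is enough to find the strategies that are best replies to themselves. Such a strategy satisfies a first-order condition that is linear in effort and cost. Taking the mean and the standard deviation of this condition gives the real and imaginary parts of a single quadratic equation, and concavity selects the root.

The argument has three benefits. First, it proves both parts of the characterization at once. Second, it removes the restriction to symmetric equilibria under private information. Third, it shortens the comparative statics that make up the other five theorems of \cite{SM}, and we prove these as well. The saving is largest for the single peak of Bayesian effort, where the coefficient of variation at a critical point solves an equation that is monotone term by term.

The closest earlier work is \cite{SM}, and we know of no other proof of its theorems. The model, the results being reproved, and the idea of taking moments of the best reply are due to its authors. That polynomial payoffs depend on mixed strategies through finitely many moments goes back to Dresher, Karlin, and Shapley \cite{DKS1950}; see also \cite{SOP2008}.

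The reduction to symmetric profiles is the classical interchangeability of equilibria in games that are strategically zero-sum \cite{MoulinVial1978}. For related uniqueness arguments in contests, see \cite{KlumppPolborn2006,HwangReyBellet,SandomirskiyWincelberg2026}. Writing a location and a scale as one complex number is a known device in statistics \cite{McCullagh1996}. What we add is the complex form of the equilibrium condition and the treatment of the peak that follows from it. No result from these papers is used without proof.

One caveat concerns scope. The seven theorems of \cite{SM} are about the untruncated polynomial payoff, and so are ours. That paper also has propositions on clipping probabilities to $[0,1]$ and on dropout by high-cost types, which we do not revisit.

Section~2 recalls the model. Section~3 states the equilibrium equation and applies it to complete information (Section~3.1) and incomplete information (Section~3.2). Section~4 compares the proofs with the original ones. The Appendix contains every proof in full.

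\section{Model}

Two players choose efforts $x$ and $y$. The first receives the share
\[
P(x,y)=\frac12+(x-y)\bigl(c-b(x+y)+axy\bigr)
\]
of a unit prize, and the second receives $P(y,x)=1-P(x,y)$. Here $b,c>0$ and $a\in\mathbb R$. A player of type $\theta$ pays $\theta$ per unit of effort. Types are private and are drawn independently from a common distribution on $[\alpha,\beta]\subset(0,c)$, which may have atoms. Let $M_1$ be its mean and $\sigma$ its standard deviation, and put $\Delta=c-M_1>0$.

Following \cite{SM}, we consider two games.
\begin{enumerate}
\item \emph{Complete information.} Here $\sigma=0$ and efforts lie in $\mathbb R_+$. This is their unrestricted polynomial game.
\item \emph{Incomplete information.} Here $\sigma>0$ and efforts lie in $\mathbb R$. This is their affine relaxation. An equilibrium is \emph{fully active} if every type's effort is nonnegative.
\end{enumerate}

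A strategy is a random effort $X$, jointly distributed with the player's own type and independent of the opponent's type and effort. We require $\E[X^2]<\infty$, since otherwise the opponent's payoff from zero effort is infinite. A best reply maximizes ex ante payoff or, equivalently, almost surely maximizes the payoff of the realized type. Strategies that agree almost surely are identified.

Suppose the opponent's effort has mean $m$ and standard deviation $s$. Expanding $P$ shows that type $\theta$ earns
\begin{equation}\label{eq:payoff}
K-ux^2+\bigl(c-\theta-a(m^2+s^2)\bigr)x,
\qquad u:=b-am,
\end{equation}
from effort $x$, where $K$ does not depend on $x$. The only other property of the game that we need is the following, which holds for any common set of efforts.

\begin{observation}[Reduction to symmetric profiles]\label{obs:symmetric}
The profile $(X,Y)$ is an equilibrium if and only if both $(X,X)$ and $(Y,Y)$ are equilibria.
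\end{observation}

\section{Results}

With a known cost, the first-order condition at a symmetric pure profile is $ax^2-2bx+\Delta=0$. The main theorem says that this equation describes every equilibrium of both games, once the standard deviations of effort and cost are entered as imaginary parts. For $a\neq0$ we use the notation of \cite{SM}:
\[
\kappa=\frac ba,\qquad \zeta=\frac{b^2-a\Delta}{a^2},\qquad \omega=\frac{\sigma^2}{a^2}.
\]

\begin{theorem}[The equilibrium equation]\label{thm:main}
The equation
\begin{equation}\label{eq:main}
aw^2-2bw+\Delta+i\sigma=0
\end{equation}
has exactly one root $w=m+is$ with $s\geq0$ and $b-am\geq0$.
\begin{enumerate}
\item \emph{Complete information.} A profile is an equilibrium if and only if each player's effort has mean $m$ and standard deviation $s$.
\item \emph{Incomplete information.} A profile is an equilibrium if and only if each player uses the rule
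\begin{equation}\label{eq:rule}
x(\theta)=m-\frac{s}{\sigma}\,(\theta-M_1).
\end{equation}
\end{enumerate}
If $a=0$, then $w=(\Delta+i\sigma)/(2b)$. Otherwise
\begin{equation}\label{eq:closed}
m=\kappa-\sgn(a)\sqrt{\frac{\sqrt{\zeta^2+\omega}+\zeta}{2}},
\qquad
s^2=\frac{\sqrt{\zeta^2+\omega}-\zeta}{2}.
\end{equation}
\end{theorem}

In both games $m$ is a player's expected effort. The nested radicals in \eqref{eq:closed} are the real and imaginary parts of a complex square root.

\subsection{Complete Information}

When $\sigma=0$, equation \eqref{eq:main} has real coefficients, and its discriminant separates pure from mixed play. This gives Theorems~1 and~2 of \cite{SM}.

\begin{corollary}[Pure and mixed equilibria]\label{cor:complete}
Let $\sigma=0$ and $a\neq0$.
\begin{enumerate}
\item If $\zeta\geq0$, the unique equilibrium is $x^*=y^*=\kappa-\sgn(a)\sqrt\zeta$.
\item If $\zeta<0$, the equilibria are exactly the pairs of distributions on $[0,\infty)$ with mean $\kappa$ and variance $-\zeta$. Such pairs exist, and none is pure.
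\end{enumerate}
As a function of $a\in\mathbb R$, expected effort is strictly increasing for $a\leq b^2/\Delta$ and equals $b/a$ for $a\geq b^2/\Delta$. It therefore peaks where $\zeta=0$.
\end{corollary}

The first-order condition thus remains informative after its roots leave the real line. The imaginary part of the root measures how much the players must randomize.

\subsection{Incomplete Information}

When $\sigma>0$, equation \eqref{eq:main} has no real root, so $s>0$. This gives Theorem~3 of \cite{SM}, with uniqueness no longer confined to symmetric profiles.

\begin{corollary}[The affine equilibrium]\label{cor:bayes}
Let $\sigma>0$. The incomplete-information game has exactly one equilibrium. It is symmetric, affine, and strictly decreasing in cost, and for $a\neq0$ its mean and variance are given by \eqref{eq:closed}. If it is fully active, it is also the only equilibrium when efforts are restricted to $\mathbb R_+$.
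\end{corollary}

Next, suppose that players learn their own costs only through signals. A designer picks one signal rule, which is applied to each player independently, and each player privately observes the result. If the posterior mean of cost is constant, expected effort is evaluated at $\sigma=0$. By \eqref{eq:closed}, this agrees with the continuity convention of \cite{SM}. The next result contains their Theorems~4 and~5.

\begin{corollary}[Uncertainty and disclosure]\label{cor:information}
Fix $a$, $b$, $c$, and $M_1$. Expected effort is strictly decreasing in $\sigma$ if $a>0$, strictly increasing if $a<0$, and constant if $a=0$.

A signal rule affects expected effort only through the variance of the posterior mean of cost. A Blackwell more informative rule weakly lowers expected effort if $a>0$ and weakly raises it if $a<0$. Hence effort is maximized by no disclosure if $a>0$, by full disclosure if $a<0$, and by every rule if $a=0$.
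\end{corollary}

We now hold $b$, $\Delta$, and $\sigma>0$ fixed and let $a$ vary. The following is Theorem~6 of \cite{SM}, together with a formula for the peak.

\begin{theorem}[A single peak]\label{thm:peak}
Expected effort is positive exactly when $a<\bar a:=4b^2\Delta/\sigma^2$. On this interval it increases strictly up to a point $a^\dagger$ and decreases strictly afterward. Moreover,
\[
\sgn(a^\dagger)=\sgn(\Delta^2-\sigma^2),
\qquad
a^\dagger<\frac{2b^2\Delta}{\Delta^2+\sigma^2}<\bar a.
\]
At the peak, the coefficient of variation $t=s/m$ is the unique positive solution of
\begin{equation}\label{eq:t}
\frac{4\Delta}{\sigma}=\frac1{t^3}+\frac4t-t,
\end{equation}
and
\begin{equation}\label{eq:peak}
a^\dagger=\frac{b^2}{\Delta}\cdot\frac{(1-t^2)(1+4t^2-t^4)}{(1+t^2)^2}.
\end{equation}
\end{theorem}

Equations \eqref{eq:t} and \eqref{eq:peak} express both $\sigma$ and $a^\dagger$ as rational functions of $t$. Following this curve as $\sigma$ ranges over $(0,\infty)$ gives Theorem~7 of \cite{SM}.

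\begin{theorem}[How the peak moves]\label{thm:move}
Fix $b$ and $\Delta$. There are unique thresholds $0<\sigma_1^2<\Delta^2<\sigma_2^2$ such that $a^\dagger$, as a function of $\sigma^2$, increases on $(0,\sigma_1^2)$, decreases on $(\sigma_1^2,\sigma_2^2)$, and increases on $(\sigma_2^2,\infty)$. It tends to $b^2/\Delta$ as $\sigma\to0$, and to $0$ from below as $\sigma\to\infty$.
\end{theorem}

\section{Discussion: Where the Proofs Become Shorter}

The first saving comes from Observation~\ref{obs:symmetric}. The original proof solves for asymmetric pure candidates, rejects them by second-order conditions, and uses another argument to exclude mixing by one player alone. One identity now disposes of all of these, along with asymmetric corner profiles and asymmetric Bayesian profiles.

The second comes from using the standard deviation in place of the variance. The imaginary part of \eqref{eq:main} is $2(b-am)s=\sigma$. At $\sigma=0$ it says that either effort is deterministic or the payoff is linear in own effort, which are the pure and mixed cases. At $\sigma>0$ it gives the slope of the affine rule. The three regimes therefore need no separate derivations, and no quartic has to be solved.

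The third comes from differentiating \eqref{eq:main} and leaving the radicals alone. To locate the peak, Sorokin and Matros invert a nested radical, find the orientation of its two inverse branches, and sign a derivative on each. They then prove that an auxiliary rational function is monotone and check that the resulting critical point lies on the correct branch. Here a maximum exists because effort vanishes at both ends of the interval, and it is unique because the right side of \eqref{eq:t} is decreasing.

Two steps stay close to the original. The passage from uncertainty to disclosure is theirs. So is the plan of proving Theorem~\ref{thm:move} by signing a cubic; at the peak, their auxiliary variable $y$ equals $2t^2/(1+t^2)$.

\section*{Appendix}
\subsection*{Proofs}

\subsubsection*{The equilibrium equation}

\begin{proof}{Proof of Observation}{\ref{obs:symmetric}}
Let $V(X,Y)$ be the ex ante payoff from using $X$ against an opponent who uses $Y$. Since $P(x,y)+P(y,x)=1$, both $V(X,Y)+V(Y,X)$ and $V(X,X)+V(Y,Y)$ equal one minus the sum of the expected costs of $X$ and $Y$. Hence
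\[
\bigl[V(X,Y)-V(Y,Y)\bigr]+\bigl[V(Y,X)-V(X,X)\bigr]=0.
\]
If $(X,Y)$ is an equilibrium, both brackets are nonnegative. If $(X,X)$ and $(Y,Y)$ are equilibria, both are nonpositive. In either case both vanish. So against each of the two opponents, $X$ and $Y$ earn the same payoff, and since one of them is a best reply, so is the other.
\end{proof}

\begin{proof}{Proof of Theorem}{\ref{thm:main}}
\emph{The root.} With $w=m+is$ and $u=b-am$, the real and imaginary parts of \eqref{eq:main} are
\begin{equation}\label{eq:parts}
\Delta=2um+a(m^2+s^2),
\qquad
\sigma=2us.
\end{equation}
If $a=0$, the only root is $(\Delta+i\sigma)/(2b)$, and it has $u,s\geq0$. If $a\neq0$, equation \eqref{eq:main} reads $(w-\kappa)^2=\zeta-i\sigma/a$. Passing from one root to the other replaces $(u,s)$ by $(-u,-s)$. Since $us\geq0$, exactly one root has $u,s\geq0$. Taking the real part and the modulus gives
\[
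(m-\kappa)^2-s^2=\zeta,
\qquad
(m-\kappa)^2+s^2=\sqrt{\zeta^2+\omega}.
\]
Together with $a(\kappa-m)=u\geq0$, these yield \eqref{eq:closed}.

\emph{The equilibria.} By Observation~\ref{obs:symmetric}, it suffices to find the symmetric ones. Let $X$ be any strategy. Now write $m$ and $s$ for its mean and standard deviation, and $u=b-am$. We claim that $(X,X)$ is an equilibrium if and only if
\begin{equation}\label{eq:foc}
u\geq0
\qquad\text{and}\qquad
2uX=c-\theta-a(m^2+s^2)\quad\text{almost surely}.
\end{equation}
These conditions say that the payoff \eqref{eq:payoff} is concave and stationary at $X$, so they are sufficient. For necessity, $u<0$ would make the payoff unbounded above. Stationarity can fail at an optimum only in the complete-information game, through a negative slope at $x=0$. But then concavity makes $0$ the only optimum, so $m=s=0$ and the slope at $0$ is $\Delta>0$, a contradiction. This proves the claim.

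Taking the mean and the standard deviation of both sides in \eqref{eq:foc} gives \eqref{eq:parts}, so $m+is$ is the root found above. Subtracting the mean gives
\begin{equation}\label{eq:centered}
2u(X-m)=M_1-\theta,
\end{equation}
which is \eqref{eq:rule} when $\sigma=2us>0$.

Conversely, let $X$ be as in the theorem. Its mean and standard deviation satisfy \eqref{eq:parts} with $u\geq0$. It also satisfies \eqref{eq:centered}: by \eqref{eq:rule} if $\sigma>0$, and because both sides have mean zero and standard deviation $2us=\sigma=0$ otherwise. Adding $2um=\Delta-a(m^2+s^2)$ to \eqref{eq:centered} gives \eqref{eq:foc}.
\end{proof}

\subsubsection*{Complete information}

\begin{proof}{Proof of Corollary}{\ref{cor:complete}}
Set $\omega=0$ in \eqref{eq:closed}. If $\zeta\geq0$, that is, if $a\leq b^2/\Delta$, then $s=0$ and
\[
m=\kappa-\sgn(a)\sqrt\zeta=\frac{\Delta}{b+\sqrt{b^2-a\Delta}}.
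\]
The last expression is positive, is strictly increasing in $a$, and is also valid at $a=0$. If $\zeta\leq0$, then $a>0$, $m=b/a>0$, and $s^2=-\zeta$. Any positive mean and variance are attained on $[0,\infty)$, for example by a gamma distribution. Part~1 of Theorem~\ref{thm:main} now gives all the claims.
\end{proof}

\subsubsection*{Incomplete information}

\begin{proof}{Proof of Corollary}{\ref{cor:bayes}}
Since $2us=\sigma>0$, we have $u,s>0$. So the rule \eqref{eq:rule}, call it $X$, is strictly decreasing, and everything but the last sentence is part of Theorem~\ref{thm:main}. If $X\geq0$, then $(X,X)$ remains an equilibrium when efforts are restricted to $\mathbb R_+$. Let $Y$ be any equilibrium strategy of that game. By Observation~\ref{obs:symmetric}, $(Y,Y)$ is an equilibrium, and hence so is $(Y,X)$. The payoff against $X$ is strictly concave, so $Y=X$.
\end{proof}

\begin{proof}{Proof of Corollary}{\ref{cor:information}}
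For $a\neq0$, the outer square root in the formula \eqref{eq:closed} for $m$ is strictly increasing in $\omega=\sigma^2/a^2$, while $\kappa$ and $\zeta$ are fixed. For $a=0$ we have $m=\Delta/(2b)$. This proves the first statement.

Payoffs are linear in own cost, so a signal rule produces the same game with the independent types $\hat\theta=\E[\theta\mid\text{signal}]$, whose mean is $M_1$. Any further dependence of effort on the signal is a private randomization, which Theorem~\ref{thm:main} allows. A garbling replaces $\hat\theta$ by a conditional expectation of $\hat\theta$, and by Jensen's inequality this weakly lowers its variance. Finally, no disclosure is a garbling of every rule, and every rule is a garbling of full disclosure.
\end{proof}

\begin{proof}{Proof of Theorem}{\ref{thm:peak}}
\emph{A maximum exists.} Equation \eqref{eq:main} gives
\begin{equation}\label{eq:square}
(b-aw)^2=b^2-a(\Delta+i\sigma).
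\end{equation}
Since $b-aw$ has real part $u>0$, the right side avoids $(-\infty,0]$ and $b-aw$ is its principal square root. From $w(2b-aw)=\Delta+i\sigma$ we obtain
\[
w=\frac{\Delta+i\sigma}{b+\sqrt{b^2-a(\Delta+i\sigma)}},
\]
which is smooth in $a\in\mathbb R$ and tends to $0$ as $a\to-\infty$. Next, \eqref{eq:parts} and $b-u=am$ give
\[
\Delta-\frac{a\sigma^2}{4b^2}
=m(b+u)+as^2\Bigl(1-\frac{u^2}{b^2}\Bigr)
=m(b+u)\Bigl(1+\frac{a^2s^2}{b^2}\Bigr),
\]
so $m$ has the sign of $\bar a-a$. Thus $m$ is positive on $(-\infty,\bar a)$, tends to zero at both ends, and attains a maximum inside.

\emph{There is only one critical point.} Differentiating \eqref{eq:main} in $a$ gives $w'=w^2/(2(b-aw))$. Hence $m'=0$ exactly when $w^2(b-a\overline w)$ has real part zero, that is, when
\begin{equation}\label{eq:critical}
am(m^2+s^2)=b(m^2-s^2).
\end{equation}
At such a point in $(-\infty,\bar a)$, put $t=s/m>0$. Then
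\begin{equation}\label{eq:am}
am=b\,\frac{1-t^2}{1+t^2},
\qquad
u=b-am=\frac{2bt^2}{1+t^2}.
\end{equation}
Dividing the first equation of \eqref{eq:parts} by the second gives
\[
\frac{\Delta}{\sigma}=\frac1t+\frac{am(1+t^2)}{2ut}=\frac1t+\frac{1-t^4}{4t^3},
\]
which is \eqref{eq:t}. The right side of \eqref{eq:t} is strictly decreasing, so $t$ is uniquely determined. Since $m=s/t=\sigma/(2ut)$, so is
\[
a=am\cdot\frac{2ut}{\sigma}=\frac{4t^3}{\sigma}\cdot\frac{b^2(1-t^2)}{(1+t^2)^2},
\]
and substituting $4t^3/\sigma=(1+4t^2-t^4)/\Delta$ gives \eqref{eq:peak}. The maximizer $a^\dagger$ is therefore the only critical point in the interval. So $m'>0$ to its left and $m'<0$ to its right.

\emph{Its location.} By \eqref{eq:am}, $a^\dagger$ has the sign of $1-t$. The right side of \eqref{eq:t} equals $4$ at $t=1$, so this is the sign of $\Delta-\sigma$. The upper bound on $a^\dagger$ needs proof only when $a=a^\dagger>0$. In that case \eqref{eq:critical} gives $a|w|^2<bm$, so
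\[
|b-aw|^2=b^2-2abm+a^2|w|^2<b^2.
\]
By \eqref{eq:square}, this says $(b^2-a\Delta)^2+a^2\sigma^2<b^4$, that is, $a<2b^2\Delta/(\Delta^2+\sigma^2)$. The last quantity is less than $2b^2\Delta/\sigma^2=\bar a/2$.
\end{proof}

\begin{proof}{Proof of Theorem}{\ref{thm:move}}
By \eqref{eq:t}, as $\sigma$ rises from $0$ to $\infty$, $t$ rises continuously from $0$ to the positive zero of $1+4t^2-t^4$. So $z=1+t^2$ rises from $1$ to $3+\sqrt5$, and $z=2$ at $\sigma=\Delta$. In this variable \eqref{eq:peak} becomes
\[
\frac{\Delta a^\dagger}{b^2}=z-8+\frac{16}{z}-\frac{8}{z^2},
\qquad\text{with derivative}\qquad
\frac{z^3-16z+16}{z^3}.
\]
The numerator is strictly convex for $z>0$ and takes the values $1$, $-8$, $16$ at $z=1,2,4$. It therefore has exactly two positive zeros, one in $(1,2)$ and one in $(2,4)$, and it is negative exactly between them. The corresponding variances are $\sigma_1^2<\Delta^2<\sigma_2^2$. Both limits follow from \eqref{eq:peak}. Its second factor tends to $1$ as $t\to0$. At the other end, $1+4t^2-t^4$ tends to $0$ from above while $1-t^2<0$.
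\end{proof}

\end{document}
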